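# Closed ranges and similarity to the Jordan model for contractions of class $C_0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clouâtre asked whether a multiplicity-free $C_0$ contraction $T$ with minimal function $\theta$ is similar to $S(\theta)$ whenever $u(T)$ has closed range for every inner divisor $u$ of $\theta$. We prove this for every inner function $\theta$. More generally, we characterize similarity to the Jordan model for all $C_0$ contractions of finite multiplicity. In infinite multiplicity closed ranges do not suffice, but an exactness condition does. We also prove that a multiplicity-free $T$ is similar to $S(\theta)$ if and only if $H^\infty(T)$ is norm closed.

## 1. Introduction

Hilbert spaces are complex and separable. For an inner function $\theta$, the Jordan block $S(\theta)$ is multiplication by $z$ on $H^2/\theta H^2$. Every contraction of class $C_0$ is quasisimilar to a unique operator $\bigoplus_{k\ge1}S(\theta_k)$ with $\theta_{k+1}\mid\theta_k$, called its *Jordan model*. It has multiplicity at most $n$ exactly when $\theta_{n+1}$ is constant [Be, Ch. III]. We ask when this quasisimilarity can be improved to similarity.

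### Previous results

Apostol [Ap] and Williams [Wi] showed that a nilpotent operator is similar to a direct sum of Jordan cells exactly when its powers have closed range.

Clouâtre [C1] posed the question in the abstract. He answered it for $\theta=\prod b_{\lambda_j}^{m_j}$, where $(\lambda_j)$ is a Carleson sequence and $\sup m_j<\infty$. Here $b_\lambda(z)=(z-\lambda)/(1-\bar\lambda z)$, normalized as usual in infinite products. The case of finite unions of Carleson sequences was left open there.

In [C2, C3] he also asked whether similarity follows if the algebra $H^\infty(T)=\{f(T):f\in H^\infty\}$ is boundedly isomorphic to $H^\infty(S(\theta))$. The paper [C2] gives degree-dependent estimates for finite Blaschke products when the isomorphism has norm close to $1$. It applies them to products of finite Blaschke products satisfying the generalized Carleson condition. These results were improved in [C3], still for Blaschke products.

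Gamal' [Gam] proved that a $C_0$ contraction of finite multiplicity annihilated by a finite product of interpolating Blaschke products is similar to a contraction with finite defects. She also gave a multiplicity-free contraction with defects $2$ and singular minimal function that is not similar to its Jordan block.

### New results

Our results place no restriction on the minimal function or on the defect indices. In Section 3 we attach to each inner function $\theta$ two explicit factorizations $\theta=u_1v_1=u_2v_2$. We call $u_1,v_1,u_2,v_2$ the *test divisors* of $\theta$. If $\theta$ is singular, all four equal $\sqrt\theta$.

**Theorem A.** *Let $T$ be a $C_0$ contraction of finite multiplicity with Jordan model $J=S(\theta_1)\oplus\dots\oplus S(\theta_n)$, and put $\theta_{n+1}=1$. The following are equivalent.*

1. *$T$ is similar to $J$.*
2. *$u(T)$ has closed range whenever $u$ is inner and $\theta_{k+1}\mid u\mid\theta_k$ for some $k\le n$.*
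3. *For each $k\le n$ and each test divisor $t$ of $\theta_k/\theta_{k+1}$, the operators $\theta_k(T)$ and $(\theta_{k+1}t)(T)$ have closed range.*

The case $n=1$ answers the question of [C1] in full. For example, a multiplicity-free $T$ with singular minimal function $\theta$ is similar to $S(\theta)$ exactly when the single operator $\sqrt\theta(T)$ has closed range.

**Theorem B.** *Let $T$ be a $C_0$ contraction of any multiplicity, and let $\theta$ be inner with $\theta(T)=0$. Suppose that*
$$\operatorname{ran}u(T)=\ker(\theta/u)(T)$$
*for the four test divisors $u$ of $\theta$. Then $VTV^{-1}$ is the Jordan model of $T$ for some invertible $V$.*

*Moreover, let $0<\gamma\le1$ satisfy $\|u(T)h\|\ge\gamma\operatorname{dist}(h,\ker u(T))$ for these $u$ and all $h$. Then one can take $\|V\|\|V^{-1}\|\le C(\gamma)$, independently of $\theta$ and of the multiplicity.*

**Theorem C.** *Let $T$ be a multiplicity-free $C_0$ contraction with nonconstant minimal function $\theta$. The following are equivalent.*

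1. *$T$ is similar to $S(\theta)$.*
2. *$u(T)$ has closed range for every inner divisor $u$ of $\theta$.*
3. *The commutant of $T$ equals $H^\infty(T)$.*
4. *$H^\infty(T)$ is norm closed.*
5. *There is $c>0$ such that $\|b_\lambda(T)^{-1}\|\ge c/|\theta(\lambda)|$ for all $\lambda\in\mathbb D$ with $\theta(\lambda)\ne0$.*

An algebra that is bicontinuously isomorphic to $H^\infty(S(\theta))$ is complete. So Theorem C answers the second question above. For finite defects, the necessity of (5) appears in terms of the adjugate matrix in [Gam, §3].

Section 8 shows that Theorem A fails in infinite multiplicity.

## 2. Notation and quoted results

Put $E=\ell^2$, $\mathcal H=H^2(E)$ and $\mathcal A=H^\infty(\mathbb D;B(E))$. Write $\tilde F(z)=F(\bar z)^*$ and $U_\varepsilon=\{z\in\mathbb D:|\theta(z)|<\varepsilon\}$. Besides the Beurling–Lax theorem, we use the following results.

**(F1) The model** [SF, Ch. VI]. A $C_0$ contraction $T$ with $\theta(T)=0$ is unitarily equivalent to multiplication by $z$ on $\mathcal H/\Theta\mathcal H$, where $\Theta\in\mathcal A$ has unitary boundary values. (Add an identity summand to the characteristic function if necessary.) The boundary function $\Omega=\theta\Theta^*$ belongs to $\mathcal A$, and
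$$\Theta\Omega=\Omega\Theta=\theta I .$$
The adjoint $T^*$ is modelled by $\tilde\Theta$. If the space is nonzero and $\theta(\lambda)\ne0$, then $\|b_\lambda(T)^{-1}\|=\|\Theta(\lambda)^{-1}\|$.

**(F2) Leech's theorem** [Le]. Let $A,B$ be bounded analytic operator functions. Suppose that for every $H^2$ vector $g$ there is an $H^2$ vector $h$ with $Bg=Ah$ and $\|h\|\le C\|g\|$. Then $B=AX$ with $X$ analytic and $\|X\|_\infty\le C$.

**(F3) Commutant lifting** [SF, Ch. II]. Let $\mathcal N\subset H^2(E_2)$ be a closed shift-invariant subspace. Every bounded map $H^2(E_1)\to H^2(E_2)/\mathcal N$ that intertwines multiplication by $z$ is induced by a bounded analytic multiplier.

**(F4) Finite multiplicity** [Be, Chs. III, VII]. If a $C_0$ contraction $T$ has finite multiplicity, so do its restrictions to invariant subspaces and its quotients. An operator commuting with such a $T$ is injective if and only if it has dense range.

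**(F5) Carleson's construction** ([Ca]; [Gar, Theorem VIII.5.1]). For $0<\varepsilon<1$ there are $\varepsilon'>0$ and $C$, depending only on $\varepsilon$, with the following property. For every inner $\theta$ there is a smooth $\psi:\mathbb D\to[0,1]$, equal to $1$ on $U_{\varepsilon'}$ and to $0$ off $U_{\varepsilon/2}$, such that $|\bar\partial\psi|\,dA$ is a Carleson measure of norm at most $C$. Here $dA$ is area measure.

**(F6) The Nehari–Page theorem** [Pa]. A bounded block Hankel matrix has a bounded operator-valued symbol of the same norm.

**(F7) Stable rank one.** If $a,c\in M_n(H^\infty)$, there is $t\in M_n(H^\infty)$ such that $c+(I-ca)t$ is invertible in $M_n(H^\infty)$. Indeed, $H^\infty$ has stable rank one [Tr], and this property passes to matrix rings [Va].

Two further classical theorems are stated where they are used in Section 7.

## 3. The test divisors

Let $(a_j)$ be the zeros of $\theta$, repeated according to multiplicity, and let $s$ be its zero-free inner factor. A red and blue colouring of the indices gives a factorization $\theta=uv$, where $u$ is $\sqrt s$ times the red Blaschke product and $v$ is $\sqrt s$ times the blue one. Write $\rho(z,a)=|b_a(z)|$.

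**First colouring.** In each annulus $2^{-k-1}<1-|a|\le2^{-k}$, $k\ge0$, list the zeros by increasing argument in $[0,2\pi)$ and colour them alternately. This idea is due to Hoffman [Ho]. It defines $u_1,v_1$.

**Second colouring.** If there is at most one zero, colour arbitrarily. Otherwise let $\nu(i)$ be the least index $j\ne i$ minimizing $\rho(a_i,a_j)$.

The graph with edges $\{i,\nu(i)\}$ is a forest. Indeed, a cycle of length $m\ge3$ could be written as $i_{l+1}=\nu(i_l)$, $l\in\mathbb Z/m$. The distances along it would be nonincreasing, hence all equal. The tie-breaking rule would then give $i_{l+1}<i_{l-1}$ for every $l$, which is impossible.

We can therefore colour so that $i$ and $\nu(i)$ always have different colours. This defines $u_2,v_2$.

Put
$$\omega=(|u_1|+|v_1|)(|u_2|+|v_2|),\qquad \theta^\#(z)=(1-|z|^2)|\theta'(z)|.$$

**Lemma 1.** *For each $\eta\in(0,1)$ there is $\delta\in(0,1)$, independent of $\theta$, such that $|\theta(z)|<\delta$ and $\theta^\#(z)<2\delta$ together imply $\omega(z)<4\eta$.*

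*Proof.* Suppose that $\omega(z)\ge4\eta$. Then
$$\max(|u_i(z)|,|v_i(z)|)\ge\eta\qquad(i=1,2).\tag{1}$$
In particular $|s(z)|\ge\eta^2$.

Let $\Sigma'$ and $\Sigma''$ be the sums of $1-\rho(z,a_j)^2$ over the red and blue indices of the first colouring. Since $|u_1(z)|^2\le e^{-\Sigma'}$ and $|v_1(z)|^2\le e^{-\Sigma''}$, we have $\min(\Sigma',\Sigma'')\le2\log(1/\eta)$.

Write $z=(1-y)e^{i\phi}$. If $a$ lies in the $k$th annulus and has argument $t$, then
$$1-\rho(z,a)^2=\frac{(1-|z|^2)(1-|a|^2)}{|1-\bar az|^2}\asymp w_k(t):=\frac{y2^{-k}}{(y+2^{-k}+|e^{it}-e^{i\phi}|)^2},$$
with absolute constants. The variation of $w_k$ on $[0,2\pi]$ is at most $2\max w_k$. So the red and blue sums of $w_k$ over the $k$th annulus differ by at most $3\max w_k$. Also
$$\sum_k\max w_k\le\sum_k\min\big(2^ky,(2^ky)^{-1}\big)\le4.$$
It follows that
$$\sum_j(1-\rho(z,a_j)^2)\le C\big(1+\min(\Sigma',\Sigma'')\big)\le C(\eta).\tag{2}$$

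At most one index $j$ satisfies $\rho(z,a_j)<\eta/3$. For if $i\ne j$ both did, then $\rho(a_i,a_{\nu(i)})<2\eta/3$. Both $a_i$ and $a_{\nu(i)}$ would be at distance less than $\eta$ from $z$, contradicting (1) for the second colouring.

Write $\theta=b\varphi$, where $b$ is the Blaschke factor of this exceptional zero, or $b=1$ if there is none. For $\rho\ge\eta/3$ we have $\log\rho^{-2}\le9\eta^{-2}(1-\rho^2)$. Hence (2) and the bound on $s$ give $|\varphi(z)|\ge c$ for some $c=c(\eta)\in(0,1)$.

If $|b(z)|\ge c/4$, then $|\theta(z)|\ge c^2/4$. Otherwise the Schwarz–Pick lemma gives
$$\theta^\#(z)\ge(1-|b(z)|^2)|\varphi(z)|-|b(z)|\ge c/2.$$
Take $\delta=c^2/4$. ∎

## 4. A Bézout equation on a level set

In this section $T$ satisfies the hypotheses of Theorem B and is written in the model (F1). The ranges in question are closed, so a suitable $\gamma$ exists. All constants depend only on $\gamma$.

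The pair $(\Theta,\Omega)$ is a matrix factorization of $\theta$ in the sense of Eisenbud [Ei]. The arguments here are inspired by that formalism and by the theory of liftings of modules [ADS].

**Lemma 2.** *Let $(u,v)=(u_i,v_i)$, where $i=1$ or $2$. There are $X,Y,X_*,Y_*\in\mathcal A$, of norm at most $C$, such that pointwise on $\mathbb D$*
$$\|I-X\Theta-\Omega Y\|\le C(|u|+|v|),\qquad\|I-\Theta X_*-Y_*\Omega\|\le C(|u|+|v|).$$

*Proof.* The hypothesis $\ker v(T)=\operatorname{ran}u(T)$ gives:

$(*)$ If $h\in\mathcal H$ and $vh\in\Theta\mathcal H$, then $h=\Theta h_1+uh_2$ with $h_1,h_2\in\mathcal H$ of norm at most $C\|h\|$.

The same holds with $u$ and $v$ interchanged.

The space $\{h\in\mathcal H:vh\in\Theta\mathcal H\}$ is closed, shift-invariant, and contains $\Theta\mathcal H$. By Beurling–Lax it equals $A\mathcal H$, where $\Theta=AB$ and $A,B\in\mathcal A$ have unitary boundary values. By $(*)$ and (F2), applied to the row $[\Theta\ \ uI]$,
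$$A=\Theta X_1+uY_1.$$
Here and below $X_j,Y_j\in\mathcal A$ have norm at most $C$. Multiplying on the right by $B$ gives
$$uY_1B=\Theta(I-X_1B).\tag{3}$$

Thus the interchanged form of $(*)$ applies to every vector $Y_1Bg$ with $g\in\mathcal H$. By (F2), $Y_1B=\Theta X_2+vY_2$. Substitute this into (3), use $uvI=\Theta\Omega$, and cancel $\Theta$:
$$I-X_1B=uX_2+\Omega Y_2.\tag{4}$$

We next show that
$$B=X_3\Theta+vY_3.\tag{5}$$
Identify $\mathcal H/\Theta\mathcal H$ with $K_\Theta=\mathcal H\ominus\Theta\mathcal H$. Let $P_+$ be the projection of $L^2(E)$ onto $\mathcal H$, and let $\mathcal H_-=\ker P_+$. Then $v(T)^*k=P_+(\bar vk)$ for $k\in K_\Theta$. Since $v(T)$ has closed range,
$$\operatorname{ran}v(T)^*=K_\Theta\ominus\ker v(T)=\mathcal H\ominus A\mathcal H,$$
and every vector $h$ in this range has a preimage of norm at most $\|h\|/\gamma$.

Let $g\in\mathcal H_-$. Then $P_+Ag\in\mathcal H\ominus A\mathcal H$, so $P_+Ag=P_+(\bar vk)$ for some $k\in K_\Theta\subset\Theta\mathcal H_-$ with $\|k\|\le\|g\|/\gamma$. Hence $Ag=g_1+\bar v\Theta g_2$ with $g_1,g_2\in\mathcal H_-$ of norm at most $C\|g\|$. Multiplying by $\Theta^*$ gives
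$$B^*g=\Theta^*g_1+\bar vg_2.$$
The unitary $g(\zeta)\mapsto\bar\zeta g(\bar\zeta)$ maps $\mathcal H_-$ onto $\mathcal H$ and turns multiplication by $F^*$ into multiplication by $\tilde F$. So (F2) gives $\tilde B=\tilde\Theta\tilde X_3+\tilde v\tilde Y_3$, which is (5).

Combining (4) and (5), we get
$$I-X_1X_3\Theta-\Omega Y_2=uX_2+vX_1Y_3 .$$
This proves the first estimate.

We used only the two range equalities and the constant $\gamma$. By the closed range theorem, these hypotheses also hold for $T^*,\tilde u,\tilde v$. Apply the first estimate to $\tilde\Theta,\tilde\Omega$, and then apply $F\mapsto\tilde F$. This gives the second estimate. ∎

**Proposition 3.** *There are $\varepsilon=\varepsilon(\gamma)\in(0,1)$ and analytic functions $X,Y:U_\varepsilon\to B(E)$, bounded by $C(\gamma)$, such that $\Theta X+Y\Omega=I$ on $U_\varepsilon$.*

*Proof.* Put
$$D=\begin{pmatrix}0&\Omega\\ \Theta&0\end{pmatrix},$$
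so that $D^2=\theta I$ and $\|D\|_\infty\le1$. For an off-diagonal matrix $K=\begin{pmatrix}0&X\\ Y&0\end{pmatrix}$ over $\mathcal A$, put
$$R_K=I-DK-KD=\begin{pmatrix}I-X\Theta-\Omega Y&0\\0&I-\Theta X-Y\Omega\end{pmatrix}.$$
Since $D^2$ is scalar, $R_K$ commutes with $D$. Consequently $R_KR_L=R_{K+R_KL}$, and $K+R_KL$ is again off-diagonal.

Lemma 2 supplies two such matrices for each of the two factorizations. Multiplying the four corresponding matrices $R$, we obtain an off-diagonal $K$ with
$$\|K\|_\infty\le C,\qquad \|R_K(z)\|\le C\omega(z).$$
By Lemma 1 there is $\delta=\delta(\gamma)\in(0,1)$ such that $\|R_K\|\le1/2$ wherever $|\theta|<\delta$ and $\theta^\#<2\delta$.

Set $\varepsilon=\delta^2/8$. It suffices to find, on each component $G$ of $U_\varepsilon$, an off-diagonal analytic $K_G$ with $\|K_G\|\le C$ and $DK_G+K_GD=I$. The lower right entry of this identity is the required equation.

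*Case 1: $\theta^\#<2\delta$ throughout $G$.* Take $K_G=(I-R_K)^{-1}K$. This works because $R_K$ commutes with $D$.

*Case 2: $\theta^\#(a)\ge2\delta$ for some $a\in G$.* We claim that $\theta^\#\ge\delta/2$ on $G$. The claim is Möbius invariant, so in proving it we may assume $a=0$.

Let $r=\delta/4$. The Taylor coefficients of $\theta$ have modulus at most $1$, so for $|z|\le r$,
$$|\theta'(z)-\theta'(0)|\le(1-r)^{-2}-1\le\delta .$$
Hence $|\theta'(z)|\ge\delta$ and $|\theta(z)-\theta(0)|\ge\delta|z|$ there. On the circle $|z|=r$ we get $|\theta|\ge\delta^2/4-\varepsilon=\varepsilon$. Thus $G\subset\{|z|<r\}$, and the claim follows.

Now take $K_G=D'/\theta'$. Differentiating $D^2=\theta I$ gives $DK_G+K_GD=I$. Since $(1-|z|^2)\|D'(z)\|\le1$, we have $\|K_G\|\le2/\delta$ on $G$. ∎

## 5. From the Bézout equation to similarity

For bounded analytic functions on $U_\varepsilon$, write $f\equiv g$ if $\|f-g\|\le\mathrm{const}\cdot|\theta|$ on $U_\varepsilon$. This relation respects sums and products. For $f,g\in\mathcal A$ it means exactly that $f-g\in\theta\mathcal A$.

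The next lemma is the operator-valued form of Carleson's interpolation theorem on level sets [Ca]. We include a proof.

**Lemma 4.** *Let $0<\varepsilon<1$, and let $f:U_\varepsilon\to B(E)$ be bounded and analytic. There is $\hat f\in\mathcal A$ with $\hat f\equiv f$ and $\|\hat f\|_\infty\le C(\varepsilon)\sup\|f\|$.*

*Proof.* Assume $\sup\|f\|\le1$, and take $\psi,\varepsilon'$ from (F5). Extended by zero, the functions $\psi f$ and $g=f\,\bar\partial\psi/\theta$ are smooth on $\mathbb D$. The measure $\|g\|\,dA$ is Carleson with norm at most $C(\varepsilon)$.

By the Carleson embedding theorem and Cauchy–Schwarz, the block Hankel matrix $\big(\int z^{j+k}g\,dA\big)_{j,k\ge0}$ has norm at most $C(\varepsilon)$. By (F6) there is an operator function $\Phi$ on $\mathbb T$, bounded by $C(\varepsilon)$, such that
$$\frac1{2\pi i}\int_{\mathbb T}h\Phi\,dz=-\frac1\pi\int_{\mathbb D}hg\,dA\tag{6}$$
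for scalar polynomials $h$. The integrals are understood weakly. By Fejér approximation and dominated convergence, (6) holds for all $h\in H^\infty$.

Since $\theta$ is inner, $\psi f$ has radial limit $0$ almost everywhere. Take $h=\theta z^j$ with $j\ge0$. The right side of (6) is then a multiple of $\int\bar\partial(z^j\psi f)\,dA$. This vanishes by Stokes' formula on $r\mathbb D$, letting $r\to1$. Hence $\hat f:=\theta\Phi$ belongs to $\mathcal A$.

Now fix $\lambda\in U_{\varepsilon'/2}$ and take
$$h=(\theta-\theta(\lambda))k_\lambda,\qquad k_\lambda(z)=\frac{1-|\lambda|^2}{(z-\lambda)(1-\bar\lambda z)}.$$
On $\mathbb T$, the measure $k_\lambda\,dz/(2\pi i)$ is harmonic measure $dm_\lambda$. The Cauchy–Pompeiu formula on $r\mathbb D$, with $r\to1$, gives
$$-\frac1\pi\int_{\mathbb D} k_\lambda\,\bar\partial(\psi f)\,dA=f(\lambda).$$
So (6) becomes
$$\hat f(\lambda)-f(\lambda)=\theta(\lambda)\Big(\int_{\mathbb T}\Phi\,dm_\lambda+\frac1\pi\int_{\mathbb D}k_\lambda g\,dA\Big).$$

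Where $g(z)\ne0$ we have $|\theta(z)|\ge\varepsilon'$, so $\rho(z,\lambda)\ge\varepsilon'/4$ by Schwarz–Pick. At such points
$$|k_\lambda(z)|\le\frac4{\varepsilon'}\,\frac{1-|\lambda|^2}{|1-\bar\lambda z|^2}.$$
The Carleson property therefore bounds the expression in parentheses uniformly in $\lambda$. On $U_\varepsilon\setminus U_{\varepsilon'/2}$ the required estimate is trivial. ∎

**Proposition 5.** *Let $T,\theta,\Theta,\Omega$ be as in (F1). Suppose that $\Theta X+Y\Omega=I$ on $U_\varepsilon$, where $X,Y$ are analytic and bounded by $L$. Then $T$ is similar to its Jordan model, with $\|V\|\|V^{-1}\|\le C(\varepsilon,L)$.*

*Proof.* **Step 1: an idempotent.** Put $Q=Y\Omega=I-\Theta X$. Then
$$Q-Q^2=\theta YX,\qquad Q\Theta\equiv0,\qquad\Omega Q\equiv\Omega.$$
Decrease $\varepsilon$ so that $\varepsilon L^2\le1/8$. Using the binomial series, define
$$P=\tfrac12I+(Q-\tfrac12I)\big(I-4(Q-Q^2)\big)^{-1/2}.$$
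Since $(2Q-I)^2=I-4(Q-Q^2)$, we have $P^2=P$. Also $P$ is analytic on $U_\varepsilon$, bounded by $C(L)$, and $P\equiv Q$.

**Step 2: factoring $P$.** By the maximum principle, each component $G$ of $U_\varepsilon$ is simply connected. Use a Riemann map to regard $P|_G$ as an element of $\mathcal A$.

The space $P\mathcal H$ is closed and shift-invariant, so it equals $xH^2(E_G)$ with $x$ inner. We may take $E_G$ to be the span of the first $d_G$ coordinates of $E$, where $0\le d_G\le\infty$. By (F2), $P=xy$ with $\|y\|_\infty\le\|P\|_\infty$. From $Px=x$ we get $yx=I_{E_G}$.

Extend $x$ by zero on $E_G^\perp$, transfer back to $G$, and do this on every component. We obtain bounded analytic functions $x,y,\Pi:U_\varepsilon\to B(E)$, where $\Pi$ is the coordinate projection onto $E_G$ on each $G$. Since $y=yP$, they satisfy
$$y\Theta\equiv0,\qquad\Omega xy\equiv\Omega,\qquad yx\equiv\Pi,\qquad\Pi y\equiv y.\tag{7}$$

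**Step 3: the similarity.** By Lemma 4, replace $x,y,\Pi$ by congruent elements of $\mathcal A$, keeping the same names. Then (7) holds modulo $\theta\mathcal A$, and $\|x\|_\infty\|y\|_\infty\le C(\varepsilon,L)$. The original $\Pi$ was diagonal, so we may replace the new one by its diagonal part $\operatorname{diag}(p_j)$. We have $p_jp_k\equiv p_k$ for $k\ge j$.

Define
$$V:\mathcal H/\Theta\mathcal H\to\mathcal H/\theta\mathcal H,\quad V[h]=[yh],\qquad\quad W:\mathcal H/\theta\mathcal H\to\mathcal H/\Theta\mathcal H,\quad W[h]=[xh].$$
These maps are well defined because $y\Theta\equiv0$ and $\theta\mathcal H\subset\Theta\mathcal H$. Both intertwine multiplication by $z$.

If $\Omega h\in\theta\mathcal H$, then $h\in\Theta\mathcal H$. So $\Omega xy\equiv\Omega$ gives $WV=I$. The last two relations in (7) show that the range of $V$ is the range of the idempotent $\bigoplus_jp_j(S(\theta))$.

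This range is $\bigoplus_j\mathcal M_j$, where $\mathcal M_1\supset\mathcal M_2\supset\cdots$ are closed invariant subspaces of $S(\theta)$. Write $\mathcal M_j=\varphi_jH^2/\theta H^2$ with $\varphi_j\mid\varphi_{j+1}\mid\theta$. The restriction of $S(\theta)$ to $\mathcal M_j$ is unitarily equivalent to $S(\theta/\varphi_j)$. Hence $T$ is similar to $\bigoplus_jS(\theta/\varphi_j)$, with the stated bound. By uniqueness, this operator is the Jordan model of $T$. ∎

**Theorem B** follows from Propositions 3 and 5.

## 6. Proof of Theorem A

**(1)⇒(2).** Suppose $\theta_{k+1}\mid u\mid\theta_k$. Then $u(S(\theta_j))$ has the closed range $uH^2/\theta_jH^2$ for $j\le k$, and it vanishes for $j>k$. Closed range is preserved by similarity.

**(2)⇒(3)** is trivial.

**(3)⇒(1).** We use induction on $n$, allowing constant $\theta_k$. The case $n=0$ is trivial. Let $T$ act on $H$, put $w=\theta_n$, and let $N=w(T)H$, which is closed. Let $H_J$ be the space of $J$, and let $X:H\to H_J$ and $Y:H_J\to H$ be intertwining quasiaffinities.

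**The subspace.** The restrictions of $X$ and $Y$ are quasiaffinities between $N$ and $w(J)H_J$. So $T|_N$ has Jordan model $\bigoplus_{k<n}S(\theta_k/w)$. Since $u(T)N=(uw)(T)H$, the operator $T|_N$ satisfies (3). By induction it is similar to its model.

**The quotient.** Let $T_0$ be the operator induced by $T$ on $H/N$. The corresponding quotient of $J$ is $J_0=S(w)^{\oplus n}$. The induced maps $X_0,Y_0$ have dense range. By (F4), $X_0Y_0$ and $Y_0X_0$ are injective, so $T_0$ is quasisimilar to $J_0$.

Let $u$ be a test divisor of $w$, and put $v=w/u$. The map $Y_0X_0$ sends $\ker v(T_0)$ injectively into itself. By (F4) its image is dense there. On the other hand,
$$Y_0X_0\ker v(T_0)\subset Y_0\ker v(J_0)=Y_0\operatorname{ran}u(J_0)\subset\operatorname{ran}u(T_0)\subset\ker v(T_0).$$
The space $\operatorname{ran}u(T_0)=u(T)H/N$ is closed, so it equals $\ker v(T_0)$. By Theorem B, $T_0$ is similar to $J_0$.

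**Gluing.** We use a stable range argument of the kind found in [Wa]. All maps below are bounded and intertwining, and we write $w$ for its action in the functional calculus.

Let $F=H^2(\mathbb C^n)$. We need the following lifting property. If $H_1$ is a quotient of a vector-valued $H^2$ space and $r:H_1\to H_2$ is onto, then every map $F\to H_2$ factors through $r$. To see this, compose $r$ with the quotient map, which identifies $H_2$ isomorphically with a quotient of that $H^2$ space, and apply (F3).

The two similarities above give surjections $\sigma:F\to N$ and $\tau:F\to H/N$ with
$$\ker\sigma=\bigoplus_{k=1}^n(\theta_k/w)H^2,\qquad\ker\tau=wF.$$
Let $q:H\to H/N$ be the quotient map. Lifting gives $\pi_1,\pi_2:F\to H$ with $q\pi_1=\tau$ and $w\pi_2=\sigma$.

The map $[\pi_1\ \ \sigma]:F\oplus F\to H$ is onto, and $w\pi_1$ maps into $N$. Lifting again gives $a,b,c\in M_n(H^\infty)$ with
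$$\pi_2=\pi_1a+\sigma b,\qquad w\pi_1=\sigma c.$$
Multiplying the first equation by $w$ gives $\sigma(I-ca)=w\sigma b$.

By (F7), choose $t$ so that $g=c+(I-ca)t$ is invertible, and put
$$\pi=(\pi_1+\sigma bt)g^{-1}:F\to H.$$
Then
$$w\pi=\sigma\big(c+(I-ca)t\big)g^{-1}=\sigma,\qquad q\pi=\tau g^{-1}.$$
The first identity shows that the range of $\pi$ contains $N$. The second then shows that $\pi$ is onto and that $\ker\pi\subset g(wF)=wF$. Since $\pi(wf)=\sigma f$, we conclude that
$$\ker\pi=w\ker\sigma=\bigoplus_{k=1}^n\theta_kH^2.$$
So $\pi$ induces a similarity between $J$ and $T$. ∎

## 7. Proof of Theorem C

The equivalence (1)⇔(2) is Theorem A with $n=1$. By (F3), the commutant of $S(\theta)$ is $H^\infty(S(\theta))$, which gives (1)⇒(3). The implication (3)⇒(4) is clear.

**(4)⇒(5).** By the open mapping theorem there is $c>0$ with
$$\|f(T)\|\ge c\operatorname{dist}(f,\theta H^\infty)\ge c\|f(S(\theta))\|\qquad(f\in H^\infty).$$
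Take $f=(\theta-\theta(\lambda))/b_\lambda$. Then $f(T)=-\theta(\lambda)b_\lambda(T)^{-1}$. The same formula for $S(\theta)$, together with (F1), gives $\|f(S(\theta))\|=1$. This proves (5).

**(5)⇒(1).** By (F1) and continuity, $\|\Omega(\lambda)\|\ge c$ on $\mathbb D$. We will verify the hypothesis of Proposition 5.

We repeatedly use a division principle. If all matrix entries of a bounded analytic operator function $F$ are divisible by an inner function $\varphi$, then $\|F(z)\|\le|\varphi(z)|\|F\|_\infty$. This follows by considering the boundary values of finite sections of $F/\varphi$.

**Step 1: minors.** The following divisibility goes back to [BV]. Take intertwining quasiaffinities $X$ from $T$ to $S(\theta)$ and $Y$ from $S(\theta)$ to $T$. Then $XY=w(S(\theta))$ for some $w\in H^\infty$. Since $XY$ has dense range, $w$ and $\theta$ have no common nonconstant inner divisor. From $YXY=w(T)Y$ we get $YX=w(T)$.

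By (F3), $X$ and $Y$ are induced by a bounded analytic row $a$ and column $b$. So $wI-ba=\Theta Z$ for some $Z\in\mathcal A$, and
$$w\Omega=(\Omega b)a+\theta Z.$$
The first term on the right has rank at most one. Hence every $k\times k$ minor of $w\Omega$ is divisible by $\theta^{k-1}$, and therefore so is every $k\times k$ minor of $\Omega$. By the division principle,
$$\|{\wedge^k}\Omega(\lambda)\|\le|\theta(\lambda)|^{k-1}.\tag{8}$$

**Step 2: a uniform trace bound.** Suppose $\theta(\lambda)\ne0$. Let $s_1\ge s_2\ge\dots\ge1$ be the singular numbers of $\Theta(\lambda)^{-1}=\Omega(\lambda)/\theta(\lambda)$, defined by the min–max formula. By (8), $s_1\cdots s_k\le1/|\theta(\lambda)|$ for all $k$. Since $s_1\ge c/|\theta(\lambda)|$, we get $\prod_{j\ge2}s_j\le1/c$. In particular $s_j\to1$, and
$$\operatorname{tr}\big(I-\Theta(\lambda)^*\Theta(\lambda)\big)=\sum_j(1-s_j^{-2})\le1+2\log(1/c).$$
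By Fatou's lemma this bound holds on all of $\mathbb D$. It is the uniform trace boundedness condition of [BN].

Let $\mathfrak S_2$ be the Hilbert–Schmidt class. Since $\Theta$ is unitary on $\mathbb T$, summing over an orthonormal basis gives
$$\int_{\mathbb T}\|\Theta-\Theta(\lambda)\|_{\mathfrak S_2}^2\,dm_\lambda=\operatorname{tr}\big(I-\Theta(\lambda)^*\Theta(\lambda)\big)\le1+2\log(1/c).\tag{9}$$

**Step 3: a Hilbert–Schmidt representative.** We use Fefferman's theorem with values in a Hilbert space $\mathcal K$ ([Bl]; the scalar proof in [Gar, Ch. VI] also applies):

*If $f\in H^2(\mathcal K)$ and $\sup_\lambda\int\|f-f(\lambda)\|^2dm_\lambda<\infty$, then $f=P_+\Psi$ for some $\Psi\in L^\infty(\mathbb T;\mathcal K)$.*

By (9) this applies to $f=\Theta-\Theta(0)$ with $\mathcal K=\mathfrak S_2$. Then $\Theta-\Psi$ has no Fourier coefficients of positive index, so $A=(\Theta-\Psi)^*$ belongs to $\mathcal A$. The function $F=\Omega-\theta A$ has boundary values $\theta\Psi^*$. Hence
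$$F\in H^\infty(\mathfrak S_2),\qquad F\equiv\Omega,\qquad\|F(z)\|_{\mathfrak S_2}+\|A\|_\infty|\theta(z)|\ge c.$$

**Step 4: the Bézout equation.** We use the corona theorem for sequences [Ro, To]:

*If $f\in H^\infty(\ell^2)$ and $\inf_{\mathbb D}\|f\|>0$, then $\sum f_jg_j=1$ for some $g\in H^\infty(\ell^2)$.*

Applied to $\theta$ and the entries of $F$, it gives $G\in H^\infty(\mathfrak S_2)$ with $\operatorname{tr}(GF)\equiv1$. For all $i,j$,
$$(FGF)_{ij}-\operatorname{tr}(GF)F_{ij}=\sum_{k,l}G_{kl}\,(F_{ik}F_{lj}-F_{ij}F_{lk}).$$
For fixed $i,j$, the minors in parentheses form an element of $H^\infty(\ell^2)$. Each is divisible by $\theta$, by Step 1 and $F\equiv\Omega$. By the division principle the sum lies in $\theta H^\infty$. A second application gives $FGF\equiv\operatorname{tr}(GF)F\equiv F$.

Thus $\Omega-\Omega G\Omega=\theta M$ for some $M\in\mathcal A$. Multiplying on the left by $\Theta$ and dividing by $\theta$ gives
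$$\Theta M+G\Omega=I.$$
Proposition 5 now shows that $T$ is similar to $S(\theta)$. ∎

## 8. Closed ranges do not suffice in infinite multiplicity

**Proposition 6.** *There is a $C_0$ contraction $T$ such that $u(T)$ has closed range for every inner divisor $u$ of its minimal function, but $T$ is not similar to any direct sum of Jordan blocks.*

*Proof.* Put $e_t(z)=\exp\big(-t\frac{1+z}{1-z}\big)$. By the Paley–Wiener theorem, $S(e_a)$ is unitarily equivalent to the cogenerator of the right translation semigroup on $L^2(0,a)$. Under this equivalence $e_t(S(e_a))$ is translation by $t$, which is a partial isometry.

Let $a_j=2^{-j}$ for $j\ge1$. Let $T_j$ be the cogenerator of the right translation semigroup on
$$L^2\big((0,a_j),\,e^{-2js/a_j}\,ds\big).$$
The weight is decreasing, so the semigroup is contractive and $T_j$ is a contraction. The weight is bounded above and below, so $T_j$ is similar to $S(e_{a_j})$. Hence $T=\bigoplus_jT_j$ is a $C_0$ contraction with minimal function $e_{1/2}$. Up to constants, the inner divisors of $e_{1/2}$ are the functions $e_t$ with $0\le t\le1/2$.

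For $t\ge a_j$ we have $e_t(T_j)=0$. For $t<a_j$, the operator $e_t(T_j)$ is $e^{-jt/a_j}$ times a nonzero partial isometry. For fixed $t>0$ only finitely many summands of $e_t(T)$ are nonzero, so $e_t(T)$ has closed range.

Suppose that $T$ were similar to a direct sum $J$ of Jordan blocks. Each block would have the form $S(e_a)$, so every $e_t(J)$ would be a partial isometry. There would then be $\gamma>0$ with
$$\|e_t(T)h\|\ge\gamma\operatorname{dist}(h,\ker e_t(T))$$
for all $t$ and $h$. Taking $t=a_j/2$ gives $\gamma\le e^{-j/2}$ for every $j$, a contradiction. ∎
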